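\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\DeclareMathOperator{\co}{co}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pfclaim}[1]{\par\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\q}{\hfill\rule{1ex}{1ex}\par\medskip}

\title{Degree Power Sums in $t$-Intersecting Families}
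\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_{r,p}(\cF)$ be the sum of the $p$-th powers of the $r$-degrees
of $\cF\subseteq\binom{[n]}k$, and let $\co_p=\ell_{k-1,p}$. We compare a
$t$-intersecting family with a random family that depends on one
coordinate fewer, and obtain two exact results for real $p\geq2$. First,
if $n\geq(t+1)(k-t+1)$, then a full $t$-star maximizes $\ell_{r,p}$ at every
level $1\leq r\leq k-1$, and we find all extremal families. This proves a
conjecture of Cao, Lu and Zhang. Second, we go below this threshold and
prove a complete intersection theorem for codegrees: a Frankl family
maximizes $\co_p$ whenever $n\geq2k$, and maximizes $\co_2$ for every $n>2k-t$.
This answers a problem of Zhou and Yuan for all $p\geq2$, except when
$p>2$ and $2k-t<n<2k$.
\end{abstract}

\section{Introduction}

We use the notation $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$ and
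$(y)_+=\max\{y,0\}$. The $k$-subsets of $X$ form the family $\binom Xk$, and
$\binom ab=0$ unless $0\leq b\leq a$.

Call a family \emph{$t$-intersecting} if any two of its members, equal or
not, share at least $t$ points. The basic examples in $\binom{[n]}k$ are
the \emph{Frankl families}
\[
 \cA_i:=\Bigl\{A\in\binom{[n]}k:|A\cap[t+2i]|\geq t+i\Bigr\},
 \qquad 0\leq i\leq k-t.
\]
A copy of $\cA_0$ is a \emph{full $t$-star}. Sharpening the theorem of
Erd\H{o}s, Ko and Rado \cite{EKR}, Wilson \cite{Wilson} showed that
$\cA_0$ is a largest $t$-intersecting family when
\begin{equation}\label{eq:range}
 n\geq(t+1)(k-t+1).
\end{equation}
Ahlswede and Khachatrian \cite{AK} proved that some $\cA_i$ is largest
for every $n>2k-t$. For $n\leq2k-t$, the whole of $\binom{[n]}k$ is
$t$-intersecting.

Following the work of Balogh, Clemen and Lidick\'y \cite{BCL} on codegree
norms, these questions have been asked for
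\[
 \ell_{r,p}(\cF):=\sum_{R\in\binom{[n]}r}d_\cF(R)^p,
 \qquad \co_p(\cF):=\ell_{k-1,p}(\cF),
\]
where $d_\cF(R)$ counts the members of $\cF$ containing $R$. In the range
\eqref{eq:range}, Brooks and Linz \cite{BL} showed that a star maximizes
$\co_2$ for $t=1$, and Wu and Zhang \cite{WuZhang} did so for all $t$.
Cao, Lu and Zhang \cite{CLZ} treated every real $p\geq2$ when $r=k-1$ or
$t=1$; for $t=1$ and $p=2$ see also Wan and Wang \cite{WanWang}. They
conjectured that the star is optimal for all $t$ and $r$
\cite[Conjecture~6.1]{CLZ}. Zhao and Wang \cite{ZhaoWang} proved this for
sufficiently large $n$. Our first result is the full conjecture, together
with its equality cases.

\begin{theorem}\label{thm:main}
Let $1\leq t\leq k$ and $1\leq r\leq k-1$, let $p\geq2$ be real, and assume
\eqref{eq:range}. Every $t$-intersecting $\cF\subseteq\binom{[n]}k$ satisfies
\[
 \ell_{r,p}(\cF)\leq\ell_{r,p}(\cA_0)
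 =\sum_{j=0}^{t}\binom tj\binom{n-t}{r-j}\binom{n-r-t+j}{k-r-t+j}^{p}.
\]
The extremal families are the full $t$-stars and, only when $p=2$, the
families $\binom Zk$ with
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t=1$, $n=2k$ and $|Z|=2k-1$; or
\item $k=t+1$, $n=2t+2$ and $|Z|=k+1$.
\end{enumerate}
\end{theorem}

The range of $p$ cannot be enlarged to any $p\in(1,2)$, by an example in
\cite[Section~6.2]{CLZ}. The degrees of a $t$-star take up to $t+1$ positive
values, so a quadratic majorant of $x^p$, as used in \cite{CLZ}, need not
be exact on all of them. We prove instead a stronger statement that does
not involve $p$.

\begin{theorem}\label{thm:order}
Let $2\leq t<k$ and $1\leq r\leq k-1$, and assume \eqref{eq:range}. For every
$t$-intersecting $\cF\subseteq\binom{[n]}k$ and every real $c\geq0$,
\begin{equation}\label{eq:order}
 \sum_{R\in\binom{[n]}r}\bigl(d_\cF(R)-c\bigr)_+^2
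 \leq\sum_{R\in\binom{[n]}r}\bigl(d_{\cA_0}(R)-c\bigr)_+^2.
\end{equation}
\end{theorem}

Zhou and Yuan \cite[Problem~4.4]{ZhouYuan} asked for the maximum of $\co_p$
over $t$-intersecting families with no restriction on $n$. The answer in
\cite{CLZ} covers \eqref{eq:range}, and smaller $n$ is left open there.
Our second result removes this threshold.

\begin{theorem}\label{thm:complete}
Let $1\leq t\leq k$, $k\geq2$ and $n>2k-t$, and let $p\geq2$ be real. Suppose
that $n\geq2k$ or $p=2$. Then every $t$-intersecting
$\cF\subseteq\binom{[n]}k$ satisfies
\[
 \co_p(\cF)\leq\max_{0\leq i\leq k-t}\co_p(\cA_i).
\]
\end{theorem}

\begin{remark}
The bound is explicit, since $\co_p(\cA_i)$ equals
\[
 (n-k+1)^p\sum_{s\geq t+i}\binom{t+2i}s\binom{n-t-2i}{k-1-s}
 +(i+1)^p\binom{t+2i}{i+1}\binom{n-t-2i}{k-t-i}.
\]
The best index depends on $p$. For $(n,k,t)=(8,4,2)$, the values for
$i=0,1,2$ are $180,196,180$ when $p=2$, and $780,692,540$ when $p=3$.
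\end{remark}

The exchanges we use come from two methods of Ahlswede and Khachatrian:
generating sets \cite{AK} and pushing--pulling \cite{AKpush}. Filmus
\cite{Filmus} gave a weighted version of both, and Wu and Zhang
\cite{WuZhang} applied the first to $\co_2$. The test functions $(x-c)_+^2$
are standard in the theory of stochastic orders \cite{SS}. The new points
in Theorem~\ref{thm:order} are a coupling that performs all the exchanges
at once, and an inequality that charges the loss at one $r$-set to
$r$-sets of larger degree. For Theorem~\ref{thm:complete}, we show that
the two methods cannot both fail on an extremal family other than a Frankl
family.

Section~\ref{sec:tools} contains the common tools.
Theorems~\ref{thm:main} and~\ref{thm:order} are proved in
Section~\ref{sec:levels}, and Theorem~\ref{thm:complete} in
Section~\ref{sec:codegree}. Section~\ref{sec:further} lists what remains open.

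\section{Shifting and a convex inequality}\label{sec:tools}

\subsection{Combinatorial tools}

We quote two results. The second is the case $t=1$ of Theorem~\ref{thm:main}.

\begin{theorem}[Wilson \cite{Wilson}; Ahlswede and Khachatrian \cite{AK}]\label{thm:AK}
Let $1\leq t<k$ and assume \eqref{eq:range}. A $t$-intersecting family in
$\binom{[n]}k$ has at most $|\cA_0|$ members. For $t\geq2$, the families of
this size are the copies of $\cA_0$ and, when \eqref{eq:range} is an
equality, the copies of $\cA_1$.
\end{theorem}

\begin{theorem}[Cao, Lu and Zhang {\cite[Theorem~1.4]{CLZ}}]\label{thm:CLZ}
Let $n\geq2k$, $1\leq r\leq k-1$ and $p\geq2$. Among $1$-intersecting families
in $\binom{[n]}k$, the maximizers of $\ell_{r,p}$ are the full stars and,
when $p=2$ and $n=2k$, the families $\binom Zk$ with $|Z|=2k-1$.
\end{theorem}

Fix $2\leq t<k$, a level $r$, and a convex nondecreasing function $\varphi$.
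Put $\Phi(\cF):=\sum_{R\in\binom{[n]}r}\varphi(d_\cF(R))$. A \emph{system on
$[N]$}, where $t\leq N\leq n$, is a $t$-intersecting family $\cU$ of subsets of
$[N]$ of size at most $k$. It generates the $t$-intersecting family
\[
 \cF(\cU):=\Bigl\{A\in\binom{[n]}k:A\cap[N]\in\cU\Bigr\}.
\]
Every $t$-intersecting family is a system on $[n]$ generating itself,
and a nonempty system on $[t]$ generates $\cA_0$.

For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member that
contains $j$ but not $i$, unless the resulting set is already present.
It preserves size and the $t$-intersecting property. A family fixed by all
shifts is \emph{shifted}. A system on $[N]$ is \emph{saturated} if it is
shifted and maximal under inclusion. The following observation is
well known; compare \cite{CLZ,ZhaoWang}.

\begin{lemma}\label{lem:saturate}
Any system on $[N]$ can be made saturated by adding sets and shifting.
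Neither operation decreases $\Phi(\cF(\cU))$.
\end{lemma}

\begin{proof}
The process terminates, and adding sets cannot decrease $\Phi$. For
$i<j\leq N$ we have $\cF(S_{ij}\cU)=S_{ij}\cF(\cU)$. If $Q$ is an $(r-1)$-set
avoiding $i$ and $j$, the shift preserves $d(Q\cup\{i\})+d(Q\cup\{j\})$ and does
not decrease the larger summand. No other degree changes, so convexity applies.
\end{proof}

Let $\cU$ be saturated on $[m+1]$, where $m\geq t$. Define
\[
 \cU_0:=\{B\in\cU:B\subseteq[m]\},\qquad
 \partial:=\{B\subseteq[m]:B\cup\{m+1\}\in\cU,\ B\notin\cU\},
\]
and put
\[
 \nu:=n-m,\qquad u:=m-t+1,\qquad \kappa_B:=m-|B|,\qquad h_B:=k-|B|.
\]
Sets $B,B'\in\partial$ are \emph{partners} if $|B\cap B'|<t$. The next lemma
collects the facts behind the method of generating sets \cite{AK,Filmus}.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The family $\cF(\cU)$ is shifted. It consists of the $k$-sets $A$
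with $A\cap[m]\in\cU_0$, and those with $A\cap[m]\in\partial$ and $m+1\in A$.
\item If $B\in\partial$ and $j\in[m]\setminus B$, then $B\cup\{j\}\in\cU_0$.
In particular, $\partial$ is an antichain.
\item Partners satisfy $B\cup B'=[m]$ and $\kappa_B+\kappa_{B'}=u$. If
$\cD\subseteq\partial$ contains no two partners, then $\cU_0\cup\cD$ is a
system on $[m]$.
\item Each $B\in\partial$ has a partner, $1\leq\kappa_B\leq u-1$, and $h_B\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, $\cU$ is closed under taking supersets of size at most $k$.
Together with shiftedness, this gives (a) and (b). Partners meet in
exactly $t-1$ points. If both missed $j\in[m]$, then $B\cup\{j\}$ and
$B'\cup\{m+1\}$ would also meet in $t-1$ points, which is impossible. A member
of $\partial$ meets each member of $\cU_0$ in at least $t$ points, so (c) follows.

If $|B|<t$, then $B$ is its own partner, which forces $m=t-1$. Hence
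$t\leq|B|\leq k-1$. Since $B$ cannot be added to $\cU$, it meets some member
in fewer than $t$ points. That member is $B'\cup\{m+1\}$ for a partner
$B'$. Now $\kappa_B,\kappa_{B'}\leq u-1$ and (c) give (d).
\end{proof}

\subsection{An analytic inequality}

In the application of the next lemma, $d^-$ and $d^+$ are old degrees and
$d_0+Z$ is a new degree. The first term on the right of \eqref{eq:local}
is a surplus. The second is a debt, which will be paid from other surpluses.

\begin{lemma}\label{lem:local}
Let $\varphi(x)=(x-c)_+^2$, $d_0\in\mathbb R$, $0\leq e\leq b$ and $0\leq a<1$. Put
\[
 \bar a=1-a,\quad d^-=d_0+e,\quad d^+=d_0+b,\quad
 Y=(d^--c)_+,\quad y=\bigl(d^+-\max\{d^-,c\}\bigr)_+.
\]
Let $Z$ be a random variable with values in $[0,b]$. Let $G,G_0$ be disjoint
events with $P:=\Pr(G)>a$ and $\pi:=\Pr(G_0)$, such that $Z=0$ on $G_0$. If
$\mu:=\E Z-ab-\bar ae\geq(\lambda-1)\bar ae$ for some $\lambda\geq1$, then
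\begin{multline}\label{eq:local}
 \E\varphi(d_0+Z)-a\varphi(d^+)-\bar a\varphi(d^-)\\
 \geq\bar a\Bigl(\frac{\lambda^2\bar a}{\bar a-\pi}-1\Bigr)\min\{Y,e\}^2
 -\frac a{P-a}\E\bigl[\ind_G\min\{y,b-Z\}^2\bigr].
\end{multline}
\end{lemma}

\begin{proof}
Write $\varphi(x)=\varphi(d^-)+2Y(x-d^-)+\psi(x)$ and $\delta=b-Z$. Then
$\psi(d^+)=y^2$, $\psi(d_0)\geq\min\{Y,e\}^2$ and
$\psi(d_0+Z)\geq(y-\delta)_+^2$. The left side of \eqref{eq:local} equals
$2Y\mu+\E\psi(d_0+Z)-ay^2$. For all $\delta\geq0$,
\[
 P(y-\delta)_+^2-ay^2+\frac{aP}{P-a}\min\{y,\delta\}^2
 \geq\frac{\bigl((P-a)y-P\delta\bigr)_+^2}{P-a}.
\]
Indeed, for $\delta\leq y$ this is an identity once the positive part on the
right is removed. For $\delta>y$ the right side vanishes and the left side
is nonnegative.

Average this inequality conditionally on $G$. Use Jensen's inequality on
$G$ and on the complement of $G\cup G_0$, and combine the two squares by
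Cauchy--Schwarz. We find that the left side of \eqref{eq:local} plus the
debt is at least
\[
 2Y\mu+\pi\min\{Y,e\}^2+
 \frac{\bigl(\E[(1-\ind_{G_0})(y-\delta)]-ay\bigr)_+^2}{\bar a-\pi}.
\]
This settles the case $Y=0$. If $Y>0$, then $y=b-e$, and the expression
inside the positive part is $\mu+\pi e$. It remains to note that
\[
 2(\lambda-1)\bar a+\pi+\frac{((\lambda-1)\bar a+\pi)^2}{\bar a-\pi}
 =\bar a\Bigl(\frac{\lambda^2\bar a}{\bar a-\pi}-1\Bigr).\qedhere
\]
\end{proof}

\section{First application: all degree levels}\label{sec:levels}

In this section $2\leq t<k$, $1\leq r\leq k-1$, \eqref{eq:range} holds, and
$\varphi(x)=(x-c)_+^2$ with $c\geq0$.

\subsection{Removing a coordinate}

\begin{proposition}\label{prop:step}
Let $\cU$ be a saturated system on $[m+1]$ with $m\geq t$ and
$\partial\neq\emptyset$. There is a system $\cU'$ on $[m]$ with
$\Phi(\cF(\cU'))\geq\Phi(\cF(\cU))$. The inequality can be made strict if
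$c=0$ and $n>2t+2$.
\end{proposition}

\begin{proof}
Put $g:=k-m$ and $q_B:=h_B/\nu=(g+\kappa_B)/\nu$. For partners,
$h_B+h_{B'}=2g+u\leq\nu$, so $q_B<1$. Let $\eta:=2g/(2g+u)$ if $g\geq1$, and
$\eta:=0$ otherwise. For integers $\kappa$, define
\[
 \theta_\kappa:=\eta\,\frac{u/2-\kappa}{m-\kappa}\quad(1\leq\kappa\leq u/2),
 \qquad
 \theta_\kappa:=\theta_{\max\{1,u-\kappa\}}\quad(\kappa>u/2).
\]
This sequence is nonincreasing for $\kappa\leq u/2$ and nondecreasing for
$\kappa>u/2$. Its maximum is $\theta:=\theta_1$.

Choose $j\in[m]$ and $\Theta\in[0,1]$ uniformly and independently. For
$B\subseteq[m]$, let $G(B,\kappa)$ be the event
\[
 \begin{cases}
 j\notin B\ \text{ or }\ \Theta<\theta_\kappa,&\text{if }\kappa\leq u/2,\\
 j\notin B\ \text{ and }\ \Theta\geq\theta_\kappa,&\text{if }\kappa>u/2.
 \end{cases}
\]
We \emph{accept} $B\in\partial$ when $G(B,\kappa_B)$ occurs. Partners cover
$[m]$ and have the same value of $\theta_\kappa$, and $\theta_{u/2}=0$ if $u$
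is even. Hence two partners are never both accepted. The accepted sets
and $\cU_0$ therefore form a random system $\cU'$ on $[m]$. A set $B$ is
accepted with probability $P_{\kappa_B}$, where
\[
 P_\kappa:=1-\Bigl(1-\frac\kappa m\Bigr)(1-\theta_\kappa)\quad(\kappa\leq u/2),
 \qquad
 P_\kappa:=\frac\kappa m(1-\theta_\kappa)\quad(\kappa>u/2).
\]
Three claims will show that $\E\Phi(\cF(\cU'))\geq\Phi(\cF(\cU))$.

\claim1 If $g\geq1$, then $P_\kappa\geq\rho(g+\kappa)/\nu$ for
$1\leq\kappa\leq m$, where
\[
 \rho:=\frac{u\nu}{m(2g+u)}\geq1+\varepsilon,\qquad
 \varepsilon:=\frac{(t-1)(u-2)}{2m}\geq0.
\]
If $g\leq0$, there is $\lambda_0\geq\max\{\nu/m,m/\nu\}$ such that
$P_{\kappa_B}\geq\lambda_0q_B$ for all $B\in\partial$. Moreover,
$\lambda_0>1$ unless $n=2t+2$.

\pfclaim1 Let $g\geq1$. By \eqref{eq:range},
$\nu\geq(t+1)(g+u)-m\geq(t+1)(2g+u)/2$. Thus
$\rho\geq(t+1)u/(2m)=1+\varepsilon$. Also
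\begin{equation}\label{eq:alpha}
 \frac{\rho(g+\kappa)}\nu=\frac{\eta u/2+(1-\eta)\kappa}m.
\end{equation}
This equals $P_\kappa$ for $\kappa\leq u/2$. For $u/2<\kappa<u$ we have
\[
 mP_\kappa=\kappa-\frac{\eta(\kappa-u/2)\kappa}{m-u+\kappa}\geq\kappa-\eta(\kappa-u/2).
\]
From $\kappa=u-1$ onward, $P_\kappa$ has slope $(1-\theta)/m\geq(1-\eta)/m$.

Let $g\leq0$, and put $K=k-t$ and $H=2g+u-1=K+g$. Then $1\leq h_B\leq H\leq K$,
so $\kappa_B/h_B=1-g/h_B\geq K/H$. We may therefore take
$\lambda_0:=K\nu/(Hm)\geq\nu/m$. We have $m=2K-H+t$ and $\nu\geq(t-1)K+H+1$.
Using $K+H\geq2\sqrt{KH}$, we get $\nu\sqrt{K/H}\geq2K+t-1\geq m$, that is,
$\lambda_0\geq m/\nu$. If $\lambda_0=1$, then $\nu=m$ and $g=0$. Hence $n=2k$,
and \eqref{eq:range} forces $k=t+1$.\q

For $C\subseteq[m]$ with $|C|\leq r$, put $i=i_C:=r-|C|$ and $a_C:=i/\nu$.
There are $\binom\nu i$ sets $R\in\binom{[n]}r$ with $R\cap[m]=C$, and a
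proportion $a_C$ of them contain $m+1$. Let $w_B(C):=\binom{\nu-i}{h_B-i}$ for
$C\subseteq B\subseteq[m]$, and let $w_B(C):=0$ if $C\not\subseteq B$. Define
\[
 d_0(C):=\sum_{B\in\cU_0}w_B(C),\quad
 b(C):=\sum_{B\in\partial}w_B(C),\quad
 e(C):=\sum_{C\subseteq B\in\partial}\binom{\nu-i-1}{h_B-i-1}.
\]
In $\cF(\cU)$, such a set $R$ has degree $d^+(C)=d_0(C)+b(C)$ if $m+1\in R$,
and degree $d^-(C)=d_0(C)+e(C)$ otherwise. In $\cF(\cU')$ it has degree
$d_0(C)+Z(C)$, where $Z(C)$ is the sum of $w_B(C)$ over the accepted $B$.
Only sets $C$ with $b(C)>0$ are affected; call them \emph{active}. Define
$Y(C)$ and $y(C)$ as in Lemma~\ref{lem:local}.

For a nonempty $D\subseteq[m]$ with $|D|\leq r$ and $e(D)>0$, abbreviate
\begin{gather*}
 \kappa=m-|D|,\quad\sigma=|D|/m,\quad a=a_D,\quad\bar a=1-a,\quad
 \vartheta=\theta_\kappa,\\
 \pi=\sigma(1-\theta),\quad A=P_\kappa-a,\quad
 \Delta=\frac{1-\vartheta}m-\frac1\nu.
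\end{gather*}
Call $\lambda\geq1$ \emph{admissible} for $D$ if
$P_{\kappa_B}-a\geq\lambda(q_B-a)$ for all $B\in\partial$ with $w_B(D)>0$.

\claim2 Choose an admissible $\lambda$ for each such $D$. Then $A+\Delta>0$, and
\[
 \E\Phi(\cF(\cU'))-\Phi(\cF(\cU))\geq
 \sum_D\binom\nu{i_D}\bar a
 \Bigl(\frac{\lambda^2\bar a}{\bar a-\pi}-1-\frac{\sigma(1-\vartheta)}{A+\Delta}\Bigr)
 \min\{Y(D),e(D)\}^2.
\]

\pfclaim2 We apply Lemma~\ref{lem:local} to each active $C$. In its notation,
\[
 \mu=\sum_{B\in\partial}w_B(C)(P_{\kappa_B}-q_B),\qquad
 (1-a_C)e(C)=\sum_{B\in\partial}w_B(C)(q_B-a_C).
\]
So an admissible $\lambda$ satisfies the hypothesis. When $C=\emptyset$ or
$e(C)=0$, we take $\lambda=1$, as Claim~1 allows, and discard the
nonnegative surplus. Let $G_0$ be the event that $j\in C$ and
$\Theta\geq\theta$. On $G_0$, no $B\supseteq C$ is accepted.

If $C\in\partial$, let $G$ be the event that $C$ is accepted. Then
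$\Pr(G)\geq q_C>a_C$. Since $\partial$ is an antichain, $Z(C)=b(C)$ on $G$,
and there is no debt.

If $C\notin\partial$, put $\kappa=m-|C|-1$ and $G=G(C,\kappa)$. Some
$B\in\partial$ has $w_B(C)>0$, and then $\kappa_B\leq\kappa$. By Claim~1,
\[
 \Pr(G)=P_\kappa+\frac{1-\theta_\kappa}m>P_\kappa\geq q_B\geq a_C.
\]
In both cases $G$ is disjoint from $G_0$. There is no debt if $i_C=0$, so let
$C\notin\partial$ and $i_C\geq1$. The monotonicity of $\theta_\kappa$ shows
the following about the event $G$. Either every $B\supseteq C$ is accepted, or
$j\notin C$, $\Theta\geq\theta_\kappa$, and every $B\supseteq C$ avoiding $j$ is
accepted. In the latter case,
\[
 b(C)-Z(C)\leq\sum_{j\in B\in\partial}w_B(C)=e(C\cup\{j\}).
\]
Since $\cF(\cU)$ is shifted, replacing $m+1$ by $j$ in an $r$-set does not
decrease its degree. Thus $d^+(C)\leq d^-(C\cup\{j\})$, and so
$y(C)\leq Y(C\cup\{j\})$. The debt of $C$ is therefore at most
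\[
 \frac{a_C}{\Pr(G)-a_C}\cdot\frac{1-\theta_\kappa}m
 \sum_{D}\min\{Y(D),e(D)\}^2,
\]
where $D$ runs over the sets $C\cup\{j\}$ with $j\in[m]\setminus C$.

Now fix $D$ with $e(D)>0$. Each of its $|D|$ subsets $C$ of size $|D|-1$ is
active and lies outside $\partial$. For each of them,
$\Pr(G)-a_C=A+\Delta$ and $\binom\nu{i_C}a_C=\binom\nu{i_D}\bar a$.
Summing \eqref{eq:local} with weights $\binom\nu{i_C}$ proves the claim.\q

\claim3 Each $D$ has an admissible $\lambda$ such that
\begin{equation}\label{eq:goal}
 \frac{\lambda^2\bar a}{\bar a-\pi}\geq1+\frac{\sigma(1-\vartheta)}{A+\Delta},
\end{equation}
with strict inequality unless $n=2t+2$.

\pfclaim3 First let $g\leq0$, and take $\lambda=\lambda_0$. Here
$\theta=\vartheta=0$, $A=\bar a-\pi$ and $1+\sigma/A=\bar a/A$. This proves the
claim if $\Delta\geq0$. Suppose $\Delta<0$, so that $\lambda\geq m/\nu>1$. Any $B$
contributing to $e(D)$ has $q_B-a\geq1/\nu$, whence $A\geq\lambda/\nu$. Then
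\[
 \frac A{A+\Delta}\leq\frac\lambda{\lambda-1+\nu/m}\leq\lambda<\lambda^2.
\]
The right side of \eqref{eq:goal} is at most $\bar a/(A+\Delta)$, so
\eqref{eq:goal} is strict.

From now on let $g\geq1$. Put $q=(g+\kappa)/\nu>a$ and
\[
 \lambda:=\frac{\rho q-a}{q-a}\geq\rho.
\]
This is admissible, since $\rho q_B-a\geq\lambda(q_B-a)$ for $a\leq q_B\leq q$.
Also $\Delta>0$, because $1-\vartheta>1-\eta=m\rho/\nu$. It thus suffices to
prove \eqref{eq:goal} with $\Delta$ replaced by $0$. That inequality
rearranges to $(\lambda^2-1)A\geq L$, where
\[
 L:=\begin{cases}
 \sigma(\theta-\vartheta),&\kappa\leq u/2,\\
 \sigma\theta+\sigma\vartheta(a-\theta)/\bar a,&\kappa>u/2.
 \end{cases}
\]
In both cases $L\leq\theta$. In the second case this follows from
$L\leq\sigma\theta+\vartheta(1-\sigma)$, which is equivalent to
$\vartheta\pi\leq\vartheta\bar a$. If $u=2$, then $\theta=0$ and we are done.

Let $u\geq3$. Since $A\geq\lambda(q-a)$ and $(\lambda-1)(q-a)=(\rho-1)q$,
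equation \eqref{eq:alpha} gives
\begin{equation}\label{eq:Lambda}
 (\lambda^2-1)A\geq(\rho^2-1)\rho q\geq
 \varepsilon(2+\varepsilon)\frac{\eta u}{2m}=\Lambda\theta,
 \qquad
 \Lambda:=\frac{2+\varepsilon}2\cdot\frac{(t-1)u}m\cdot\frac{m-1}m.
\end{equation}
Each factor of $\Lambda$ increases with $t$ and with $u$. For $t\geq3$ we obtain
$\Lambda\geq\frac{11}{10}\cdot\frac65\cdot\frac45>1$, as required.

It remains to treat $t=2$. Here $m=u+1$, and $\Lambda\geq88/125$ for $u\geq4$,
while $\Lambda\geq25/32$ for $u\geq5$. There are three cases.

\emph{Case 1: $u\geq4$ and $\kappa\leq u/2$.} The quantity
$mL=(m-\kappa)\theta-\eta(u/2-\kappa)$ increases with $\kappa$. Hence
$L\leq\theta(u+2)/(2u+2)\leq3\theta/5\leq\Lambda\theta$.

\emph{Case 2: $u\geq4$ and $\kappa>u/2$.} Now $L\leq\sigma\theta/(1-q)$. Since
$m\leq k-1$, we have $\nu\geq2(k-1)$ and $q\leq1/2$. Also
$q\geq q_0:=u/(2m\rho)$ by \eqref{eq:alpha}, and $q_0\leq1/3$ by Claim~1.
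Therefore $q(1-q)\geq2q_0/3$, and
\[
 (1-q)(\rho^2-1)\rho q\geq\frac23(\rho^2-1)\frac u{2m}\geq\frac23\Lambda\theta.
\]
Finally, $\sigma\leq2/5$ if $u=4$, and $\sigma\leq1/2$ if $u\geq5$. Thus
$\sigma\leq2\Lambda/3$, and \eqref{eq:Lambda} gives $(\lambda^2-1)A\geq L$.

\emph{Case 3: $u=3$.} Here $\vartheta=\theta=g/(6g+9)$. If $\kappa=1$, then
$L=0$. If $\kappa\geq2$, we keep $\Delta$ in \eqref{eq:goal}. Since $\nu\geq3g+5$,
\[
 \Delta-\theta\geq\frac{g+9}{12(2g+3)}-\frac1{3g+5}>0.
\]
So $A+\Delta>A+\theta=\bar a-\pi$, and the right side of \eqref{eq:goal} is
less than $\bar a/(\bar a-\pi)$.\q

Claims 2 and 3 give the required inequality. For strictness, take
$B\in\partial$ and $D\subseteq B$ with $|D|=\min\{r,|B|\}$. Then $i_D<h_B$, so
$e(D)>0$. If $c=0$, then $Y(D)\geq e(D)$, and the term of $D$ in Claim~2 is
positive when $n>2t+2$.
\end{proof}

\subsection{The upper bound and the equality cases}

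\begin{proof}[Proof of Theorem~\ref{thm:order}]
View $\cF$ as a system on $[n]$ and saturate it. If $\partial=\emptyset$, pass
to $\cU_0$, which generates the same family. Otherwise apply
Proposition~\ref{prop:step}. Repeating these operations, we reach a system
on $[t]$ without decreasing $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=t$, then $|\cF|\leq1$. The case $t=1$ is Theorem~\ref{thm:CLZ}. So let
$2\leq t<k$. For $p=2$ the bound is \eqref{eq:order} with $c=0$. For $p>2$ it
follows from \eqref{eq:order} and
\begin{equation}\label{eq:integral}
 x^p=\frac{p(p-1)(p-2)}2\int_0^\infty(x-c)_+^2\,c^{p-3}\,dc\qquad(x\geq0).
\end{equation}

Suppose that $\cF$ is extremal for $p=2$ and that $n>2t+2$. In the
preceding proof with $c=0$, the generated family never gains a set and
Proposition~\ref{prop:step} is never used, since either would increase
$\Phi$. Hence $|\cF|=|\cA_0|$. By Theorem~\ref{thm:AK}, $\cF$ is a copy of
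$\cA_0$ or $\cA_1$. But $\cA_1$ is generated by a saturated system on $[t+2]$
with $\partial\neq\emptyset$, so Proposition~\ref{prop:step} excludes it.

If $n=2t+2$, then $k=t+1$, and distinct members meet in exactly $t$ points. Thus
\[
 \ell_{r,2}(\cF)=|\cF|\binom kr+|\cF|(|\cF|-1)\binom tr.
\]
By Theorem~\ref{thm:AK}, the extremal families are the stars and the
families in (ii).

For $p>2$, equality in the theorem forces equality in \eqref{eq:order} for
all $c\geq0$, by \eqref{eq:integral} and continuity. Taking $c=0$ leaves only
the stars and the families in (ii). The latter have maximum $r$-degree
$t+2-r$, whereas the star has an $r$-set of degree $t+2$. They are therefore
excluded by $c=t+2-r$.
\end{proof}

\section{Second application: codegrees below the threshold}\label{sec:codegree}

Now let $r=k-1$. Let $\varphi(0)=0$, and assume that the increments
\[
 \gamma(z):=\varphi(z+1)-\varphi(z),\qquad 0\leq z\leq n-k,
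\]
form a positive, nondecreasing and convex sequence. This holds for
$\varphi(x)=x^p+\alpha x$ with $p\geq2$ and $\alpha\geq0$.

\begin{proposition}\label{prop:complete}
If $2\leq t<k$ and $n\geq2k$, then some $\cA_i$ maximizes $\Phi$ among
$t$-intersecting families in $\binom{[n]}k$.
\end{proposition}

\subsection{Comparing two exchanges}

Put $\tau=t-1$ and $\tau'=n-2k+t-1$, so that $\tau'\geq\tau\geq1$. To each
$\kappa\in[1,k-t]$ we attach the numbers
\begin{gather*}
 \beta=\kappa+\tau,\quad h=k-\beta,\quad m=2\kappa+\tau,\quad
 \nu=n-m=2h+\tau',\quad E=\nu-h=n-k-\kappa,\\
 x=hm-\kappa\nu=\tau h-\tau'\kappa,\qquad w=m-x.
\end{gather*}
We add the subscript $\kappa$ when needed. Note that $\beta\nu=mE+x$. Let
$M[a,b]$ be the mean of $\gamma$ on $[a,b]$, and define
\begin{align*}
 V_\kappa(a,b)&:=h\bigl(wM[\kappa,n-k]-m\gamma(\kappa)\bigr)
  +\beta\bigl((\nu-x)M[a,b]-\nu\gamma(b)\bigr),&&0\leq a\leq b\leq\kappa,\\
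 W_\kappa(a,b)&:=h\bigl(m\gamma(a)-wM[a,b]\bigr)
  +\beta\bigl(\nu\gamma(\kappa)-(\nu-x)M[0,\kappa]\bigr),&&\kappa\leq a\leq b\leq n-k.
\end{align*}
These will measure the gains from the two exchanges. Write
$V_\kappa:=V_\kappa(0,\kappa)=-W_\kappa(\kappa,n-k)$.

\begin{lemma}\label{lem:compare}
Let $1\leq\kappa_1<\kappa_2\leq k-t$ and $j=\kappa_2-\kappa_1$. If
$V_{\kappa_2}(a,b)<0$ for some $a,b$, then $W_{\kappa_1}(a',b')>0$ whenever
$a'\leq\kappa_2+j+1$.
\end{lemma}

\begin{proof}
The sequence $\gamma$ is a nonnegative combination of the constant $1$ and
the sequences $\gamma_s(z)=(z-s)_+$ with integers $s\geq0$. Each claim below is
linear in $\gamma$, so it suffices to check it on these sequences.

\claim1 If $x_\kappa\leq0$, then $V_\kappa(a,b)\geq0$.

\pfclaim1 Put $X=-x$. For $\gamma=1$ the value is $kX$. For $\gamma_s$ with
$s\geq b$, the second term vanishes and the first is nonnegative. Otherwise
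put $y=b-s\in[1,\kappa]$ and $J=y(y+1)/(\kappa+1)$. Then $\gamma(\kappa)\geq y$,
$M[\kappa,n-k]=\gamma(\kappa)+E/2$ and $M[a,b]\geq J/2$. Hence
\[
 2V_\kappa(a,b)\geq hX(E+1+2y)+\beta XJ+\beta\nu(h-2y+J).
\]
If $h\geq\kappa$, we are done, because
$h-2y+J=h-\kappa+(\kappa-y)(\kappa+1-y)/(\kappa+1)$. If $d:=\kappa-h>0$, then
$X\geq\tau'd$, $\tau'(\kappa+1)\geq\beta$, and
\[
 (\kappa+1)(h-2y+J)=(y-h)(y-h-1)-d(2y-h)\geq-d(2y-h).
\]
Consequently
\begin{align*}
 \frac{2(\kappa+1)V_\kappa(a,b)}{d\beta}
 &\geq h(E+1+2y)+\tau'y(y+1)-\nu(2y-h)\\
 &=3h^2-2hy+h+\tau'(y^2-y+2h)\geq(y-h)(y-h-1)\geq0.
\end{align*}\q

Thus $x_{\kappa_2}>0$. When $\kappa$ increases by one, $x$ decreases by
$S:=\tau+\tau'$ and $w$ increases by $S+2$. So $x>0$, $h>\kappa$ and $\nu>m$
for all $\kappa\leq\kappa_2$. If $w_{\kappa_1}\leq0$, the first term of
$W_{\kappa_1}(a',b')$ is positive and the second is nonnegative. We may
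therefore assume that $0<x<m<\nu$ on $[\kappa_1,\kappa_2]$.

Both $M[0,b]$ and $\gamma(b)-M[0,b]$ are nondecreasing in $b$, and
$M[a,b]\geq M[0,b]$. It follows that $V_{\kappa_2}\leq V_{\kappa_2}(a,b)<0$.
Also $W_{\kappa_1}(a',b')\geq W_{\kappa_1}(a',n-k)$. The lemma will therefore
follow from Claim~3.

\claim2 The ratio $V_\kappa/x_\kappa$ is nondecreasing on $[\kappa_1,\kappa_2]$.

\pfclaim2 For $\gamma=1$ it equals $-k$. For $\gamma_s$ and $\kappa\leq s$, it
is the product of $h/x$, $w$ and $M[\kappa,n-k]$, all nonnegative and
nondecreasing. For $\kappa\geq s$, direct substitution gives
\[
 2V_\kappa=\beta\nu(h-\kappa)-x\bigl(h(E+1)+2k(\kappa-s)-\beta\kappa\bigr)
 +\frac{s(s+1)\beta(\nu-x)}{\kappa+1}.
\]
Since $\tau(h-\kappa)=x+(\tau'-\tau)\kappa$, the ratio $2V_\kappa/x$ equals a
constant plus
\[
 \Bigl(\frac{\beta\nu}\tau+(\tau'-\tau+1)\kappa\Bigr)
 +\frac{(\tau'-\tau)\beta\kappa\nu}{\tau x}
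 +s(s+1)(\nu-x)\frac\beta{(\kappa+1)x}.
\]
Pass from $\kappa-1$ to $\kappa$. The product $\beta\nu$ changes by
$\nu-2\beta+2>-\tau$, so the first term increases. The product $\kappa\nu$
changes by $\nu-2\kappa+2>0$, so the second does not decrease. For the third,
$\nu-x$ changes by $S-2\geq0$. The factor $\beta/((\kappa+1)x)$ does not
decrease provided $(\tau-1)x\leq S\kappa\beta$, and this holds because $x<2\beta$.\q

\claim3 $-W_{\kappa_1}(a',n-k)/x_{\kappa_1}\leq V_{\kappa_2}/x_{\kappa_2}$.

\pfclaim3 Let $\Omega$ denote the left side. For $\gamma=1$, and for $\gamma_s$
with $s\leq\kappa_1$, the function $W_{\kappa_1}(a',n-k)$ is nondecreasing in
$a'$, because $w<m$. So $\Omega\leq V_{\kappa_1}/x_{\kappa_1}$, and Claim~2 applies.

For $s>\kappa_1$, the second term of $W_{\kappa_1}$ vanishes, and
\[
 \Omega\leq\frac{h_{\kappa_1}w_{\kappa_1}}{x_{\kappa_1}}\bigl(M[a',n-k]-\gamma(a')\bigr).
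\]
If $s\leq\kappa_2$, the last factor is at most $M[s,n-k]$. Hence
$\Omega\leq V_s/x_s$, and Claim~2 applies again. Let $s>\kappa_2$, and take
$h,m,E$ at $\kappa_2$. Since $(S+2)h\geq(2\tau+2)(\kappa_2+1)\geq2m$,
\[
 0<\frac{w_{\kappa_1}}{w_{\kappa_2}}\leq1-\frac{(S+2)j}m\leq1-\frac{2j}h\leq\frac{E-j}{E+1}.
\]
The bound on $a'$ gives $(E-j)M[a',n-k]\leq(E+1)M[\kappa_2,n-k]$. As $h/x$ is
nondecreasing, the claim follows.
\end{proof}

\subsection{The extremal family}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Choose $N$ minimal such that a system $\cU$ on $[N]$ generates a maximizer
$\cF$, and take $\cU$ saturated. If $N=t$, then $\cF=\cA_0$. So let $N>t$;
then $\partial\neq\emptyset$.

In a shifted family $\mathcal G$, the points that extend a $(k-1)$-set $R$
to a member form an initial segment of $[n]\setminus R$. Therefore
\begin{equation}\label{eq:linear}
 \Phi(\mathcal G)=\sum_{A\in\mathcal G}\omega(A),\qquad
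 \omega(A):=\sum_{z\in A}\gamma\bigl(|[z]\setminus A|\bigr).
\end{equation}
For $\varphi(x)=x^2$ this is the familiar linearization of the
Kleitman--West problem on shifted families. The weight $\omega$ is positive,
and it does not decrease when a point of $A$ is replaced by a larger one.
We write $\omega(\cX)$ for the total weight of a family $\cX$.

\claim1 $N=t+2\kappa_2$ for some $\kappa_2\in[1,k-t]$, all members of
$\partial$ have size $t+\kappa_2-1$, and $V_{\kappa_2}(a,b)<0$ for some $a,b$.

\pfclaim1 Put $m=N-1$ and $\partial_\kappa=\{B\in\partial:\kappa_B=\kappa\}$.
Consider the $k$-sets whose trace on $[m]$ lies in $\partial_\kappa$. Let
$\cX_\kappa$ consist of those containing $N$, and $\cY_\kappa$ of the others.
Suppose that $\partial_\kappa$ and $\partial_{\kappa'}$ are nonempty, where
$\kappa+\kappa'=u$ and $\kappa\neq\kappa'$. The family
$(\cF\cup\cY_\kappa)\setminus\cX_{\kappa'}$ is $t$-intersecting by
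Lemma~\ref{lem:boundary}. It is also shifted. Indeed, shifting a set with
trace in some $\partial_i$ either moves the trace into $\cU_0$, or keeps it in
$\partial_i$ without removing $N$. By \eqref{eq:linear},
$\omega(\cY_\kappa)\leq\omega(\cX_{\kappa'})$, and symmetrically
$\omega(\cY_{\kappa'})\leq\omega(\cX_\kappa)$.

Let $h,h'$ be the values of $h_B$ on the two layers. Replacing $N$ by a larger
point and double counting gives $h\,\omega(\cY_\kappa)\geq(\nu-h)\omega(\cX_\kappa)$,
and likewise for $\kappa'$. Hence $hh'\geq(\nu-h)(\nu-h')$. This contradicts
$h+h'=2k-m-t+1<\nu$. So $\partial=\partial_{\kappa_2}$ with $u=2\kappa_2$.

Use the parameters attached to $\kappa=\kappa_2$. Choose $i\in[m]$ uniformly,
and pass to the system $\cU_0\cup\{B\in\partial:i\notin B\}$ on $[m]$. Two
kinds of $(k-1)$-sets $R$ are affected.

First let $R\cap[m]=B\in\partial$. The old degree is $n-k+1$ if $N\in R$, and
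$\kappa+1$ otherwise. The new degree is $n-k+1$ with probability $\kappa/m$,
and $\kappa$ otherwise. Of the $\binom\nu{h-1}$ such sets, a proportion
$(h-1)/\nu$ contain $N$. Their expected total gain is
\[
 \binom\nu h\frac h{m\nu}\bigl(wM[\kappa,n-k]-m\gamma(\kappa)\bigr).
\]
Next let $R\cap[m]=C$ have size $\beta-1$. Suppose that $C$ has $a$ one-point
extensions in $\cU_0$ and $f\geq1$ in $\partial$, and put $b=a+f-1\leq\kappa$. The old
degree is $a+f$ if $N\in R$, and $a$ otherwise. The new degree is $a$ if
$i\in C$, is $a+f-1$ if $C\cup\{i\}\in\partial$, and is $a+f$ otherwise. Of the
$\binom\nu h$ such sets, a proportion $h/\nu$ contain $N$. Their expected
total gain is
\[
 \binom\nu h\frac f{m\nu}\bigl((\nu-x)M[a,b]-\nu\gamma(b)\bigr).
\]
Since $\sum_Cf=\beta|\partial|$, the expected gain in $\Phi$ is a positive
combination of values $V_\kappa(a,b)$. It is negative by the minimality of $N$.\q

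Let $L$ be the largest integer such that $\cF$ is invariant under all
permutations of $[L]$. Suppose that $L\geq N-2$. One of any two partners
contains $N-1$, so symmetry and shiftedness give $\cA_{\kappa_2}\subseteq\cF$.
As $n\geq2k$, every $k$-set outside $\cA_{\kappa_2}$ meets one of its members
in fewer than $t$ points. Hence $\cF=\cA_{\kappa_2}$, as desired. It remains
to rule out $L\leq N-3$.

For $T\subseteq[L+2,n]$, the \emph{fibre} over $T$ is
\[
 \{A\cap[L+1]:A\in\cF,\ A\setminus[L+1]=T\}.
\]
Put $\beta=k-|T|$. The fibre is empty, or \emph{complete} (equal to
$\binom{[L+1]}\beta$), or equal to $\binom{[L]}\beta$ with $1\leq\beta\leq L$.
In the last case we call $T$ \emph{critical}. Critical sets exist by the
choice of $L$. Shifting a point of $T$ to $L+1$ shows that
\begin{equation}\label{eq:fibre}
 \text{if the fibre over $T$ is nonempty, $\beta\leq L$ and $z\in T$, then the
 fibre over $T\setminus\{z\}$ is complete.}
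\end{equation}

\claim2 Completing critical fibres can violate the $t$-intersecting
property only between critical sets $T,T'$ with $T\cap T'=\emptyset$ and
$\beta+\beta'=L+t$. Moreover, every critical set has $2\beta=L+t$.

\pfclaim2 For two nonempty fibres, the least intersection of the
corresponding $k$-sets is $|T\cap T'|+(\beta+\beta'-L)_+$ if both are critical,
and $|T\cap T'|+(\beta+\beta'-L-1)_+$ otherwise. So a violation requires
critical $T,T'$ with $|T\cap T'|+\beta+\beta'-L=t$, and there are then two members of
$\cF$ over them meeting in exactly $t$ points. If $z\in T\cap T'$, shifting $z$
to $L+1$ in one of these members gives a contradiction. This proves the
first assertion.

Let $\cX_\beta$ consist of the members of $\cF$ over critical sets of size
$k-\beta$, and let $\cY_\beta$ consist of the sets needed to complete their
fibres. Suppose that $\cX_\beta\neq\emptyset$ and $\beta':=L+t-\beta\neq\beta$.
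The family $(\cF\cup\cY_\beta)\setminus\cX_{\beta'}$ is $t$-intersecting. It is
shifted, by \eqref{eq:fibre} and because shifting $T$ cannot shrink its
fibre. Thus $0<\omega(\cY_\beta)\leq\omega(\cX_{\beta'})$, and symmetrically
$\omega(\cY_{\beta'})\leq\omega(\cX_\beta)$. Replacing a point of $[L]$ by
$L+1$ gives $(L+1-\beta)\omega(\cY_\beta)\geq\beta\omega(\cX_\beta)$, and likewise
for $\beta'$. So $\beta\beta'\leq(L+1-\beta)(L+1-\beta')$, contradicting
$\beta+\beta'>L+1$.\q

Therefore $L=t+2\kappa_1-2$ with $1\leq\kappa_1<\kappa_2$. Use the parameters
attached to $\kappa=\kappa_1$. Then $m=L+1$, and the critical sets form a family
$\cT$ of $h$-sets. Choose $i\in[m+1,n]$ uniformly. Complete the fibres over the
members of $\cT$ that contain $i$, and empty the other critical fibres. By
Claim~2 the result is $t$-intersecting. Again two kinds of $(k-1)$-sets $R$
are affected.

First let $R\setminus[m]=T\in\cT$. By \eqref{eq:fibre}, $R$ has no extension by a point
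outside $[m]$. Its old degree is $\kappa$ if $m\notin R$, and $0$ otherwise.
Its new degree is $\kappa+1$ with probability $h/\nu$, and $0$ otherwise. Of the
$\binom m{\beta-1}$ such sets, a proportion $(\kappa+1)/m$ avoid $m$. Their
expected total gain is
\[
 \binom m\beta\frac\beta{m\nu}\bigl(\nu\gamma(\kappa)-(\nu-x)M[0,\kappa]\bigr).
\]
Next let $R\setminus[m]=T'$ have size $h-1$. Suppose that $T'$ has $f\geq1$
critical one-point extensions and $z$ with complete fibre. Put $a'=\kappa+z$ and
$b'=a'+f-1$. By \eqref{eq:fibre}, the old degree is $a'+f$ if $m\notin R$, and
$a'$ otherwise. The new degree is $a'+f$ if $i\in T'$, is $a'+1$ if
$T'\cup\{i\}\in\cT$, and is $a'$ otherwise. Of the $\binom m\beta$ such sets, a
proportion $\kappa/m$ avoid $m$. Their expected total gain is
\[
 \binom m\beta\frac f{m\nu}\bigl(m\gamma(a')-wM[a',b']\bigr).
\]
Since $\sum_{T'}f=h|\cT|$, the expected gain in $\Phi$ is a positive combination
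of the values $W_{\kappa_1}(a',b')$.

The points beyond $N$ are interchangeable. If one of them extended $T'$ to a
set with complete fibre, then by shiftedness all extensions would have
complete fibres, contrary to $f\geq1$. Hence $z\leq N-m=2j+1$, where
$j=\kappa_2-\kappa_1$, and so $a'\leq\kappa_2+j+1$. By Claim~1 and
Lemma~\ref{lem:compare}, the expected gain is positive. This contradicts the
choice of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The case $k=t$ is trivial. For $n\geq2k$, use Proposition~\ref{prop:complete}
if $t\geq2$, and Theorem~\ref{thm:CLZ} if $t=1$.

Let $p=2$ and $2k-t<n<2k$. The complements of the members of $\cF$ form a
$t^*$-intersecting family $\cF^*$ of $k^*$-sets, where $k^*=n-k$ and
$t^*=n-2k+t$. Here $1\leq t^*<k^*$ and $n>2k^*$. The quantity $\co_2(\cF)-k|\cF|$
counts ordered pairs of members whose symmetric difference has size two.
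This count is unchanged by complementation, so
\[
 \co_2(\cF)=\co_2(\cF^*)+(2k-n)|\cF^*|.
\]
The right side is $\Phi(\cF^*)$ for $\varphi(x)=x^2+(2k-n)x/k^*$. It is maximized
by a Frankl family, by Proposition~\ref{prop:complete} if $t^*\geq2$, and by
Theorems~\ref{thm:AK} and~\ref{thm:CLZ} if $t^*=1$. Finally, complementation
takes the Frankl family of index $i$ to a copy of the one of index $k-t-i$.
\end{proof}

\section{Further work}\label{sec:further}

Our two results fall short of the following common generalization.

\begin{conjecture}
Let $1\leq t\leq k$, $1\leq r\leq k-1$, $n>2k-t$ and $p\geq2$. Then some Frankl
family maximizes $\ell_{r,p}$ among the $t$-intersecting families in $\binom{[n]}k$.
\end{conjecture}

We do not settle two ranges. The first is $r=k-1$, $p>2$ and $2k-t<n<2k$. The proof
of Lemma~\ref{lem:compare} needs $\tau'\geq\tau$, and complementation does not
transform $\co_p$ in a simple way when $p>2$. The second is $r<k-1$ below the
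threshold \eqref{eq:range}. There the linear formula \eqref{eq:linear} is not
available, and the coupling in Proposition~\ref{prop:step} uses the margin
$\rho\geq1+\varepsilon$ that \eqref{eq:range} provides. We have also not
addressed the conjecture on bounded matching number
\cite[Conjecture~6.2]{CLZ}.

\end{document}
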